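\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{result}{Theorem}
\newtheorem{corollaryresult}[result]{Corollary}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\ze}[1]{\operatorname{Z}(#1)}
\newcommand{\oo}[1]{\operatorname{O}(#1)}
\newcommand{\syl}[2]{\op{Syl}_{#1}(#2)}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\irr}{\operatorname{Irr}}
\renewcommand{\phi}{\varphi}

\title{Character tables and the number of Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
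\noindent
Navarro asked whether the character table of a finite group determines the order of a Sylow normalizer. We give a positive answer at the prime $2$ for two classes of groups with non-abelian Sylow subgroups. The first contains every semidirect product of a group of odd order by a $2$-group which has class two or cyclic derived subgroup. We also show that, in any finite group, the table determines the permutation character on a class of isolated involutions.
\end{abstract}

\section{Introduction}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Problem~12 of Brauer's list \cite{Brauer} asks what the character table of $G$ reveals about $P$. A related question, due to Navarro and recalled recently in \cite{Moreto}, is whether the table determines $\abs{\no{G}{P}}$ or, equivalently, the number of Sylow $p$-subgroups.

For solvable groups, Isaacs and Navarro \cite{Isaacs-Navarro} showed that the table determines the prime divisors of $\abs{\no{G}{P}}$. The work closest to ours is that of Navarro and Rizo \cite{Navarro-Rizo}. They computed $\abs{\no{G}{P}}$ for $p$-solvable groups from the table \emph{together with} the $p$-power map, and they deduced a positive answer when $P$ is abelian or has exponent $p$. Kimmerle and K\"oster \cite{Kimmerle-Koester} treated other families, such as the metanilpotent groups.

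For $p=2$, the two conditions of Navarro and Rizo both say that $P$ is abelian. The difficulty beyond this case is already present when $G=K\rtimes P$ and $K$ has odd order, so that $\no{G}{P}=\ce{K}{P}\times P$. The table gives $\abs{\ce{K}{x}}$ for every $x\in P$, but these numbers do not suffice. For instance, let $Q_8$ act on $\mathbb{F}_3^3$ as $\op{diag}(1,Q_8)$, and let $D_8$ act on $\mathbb{F}_3^3$ as a group of rotations. The two $2$-groups have the same table, and in both cases every non-identity element fixes exactly three vectors. However, $Q_8$ has a non-zero fixed vector and $D_8$ has none.

In this paper we obtain the missing information from the fact that a group of odd order has no non-trivial real classes and no non-trivial real irreducible characters. We do not settle Navarro's question in full: our results concern the prime $2$, and they require hypotheses on $P$. On the other hand, they assume nothing about power maps and nothing about the normal subgroup of odd order.

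We first fix some notation. We write $\oo{G}$ for the largest normal subgroup of odd order of $G$. If $A$ is an abelian $2$-group, then $\Omega(A)=\{a\in A\mid a^2=1\}$. Our main result is the following.

\begin{result}
\label{result:coprime}
Let $G=K\rtimes P$, where $K$ has odd order and $P$ is a $2$-group, and let $Z=\Omega(\ze{P})$. Suppose that $P/\ker(\psi)$ has cyclic derived subgroup for every $\psi\in\irr(P/Z)$. Then every group with the same character table as $G$ has the same number of Sylow $2$-subgroups as $G$.
\end{result}

Many familiar $2$-groups satisfy this hypothesis.

\begin{corollaryresult}
\label{result:families}
Let a $2$-group $P$ act on a group $K$ of odd order. The character table of $K\rtimes P$ determines $\abs{\ce{K}{P}}$ in each of the following cases:
\begin{itemize}
\item[a)] $P$ has class at most $2$, or it has class $3$ and $\gamma_3(P)$ is elementary abelian;
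\item[b)] $P'$ is cyclic, or $\abs{P'}=4$;
\item[c)] $P$ has an abelian subgroup of index $2$;
\item[d)] $\abs{P}\leq 32$.
\end{itemize}
\end{corollaryresult}

Part of the proof applies to all finite groups. Let us call an involution $z\in G$ \emph{isolated} if $z\oo{G}$ is central in $G/\oo{G}$.

\begin{result}
\label{result:isolated}
Let $z$ be an isolated involution of a finite group $G$. Then the character table of $G$ determines the permutation character $(1_{\ce{G}{z}})^G$. That is, it determines how many conjugates of $z$ commute with any given element of $G$.
\end{result}

With Theorem~\ref{result:isolated} we can also treat some groups which do not have a normal $2$-complement.

\begin{result}
\label{result:solvable}
Let $G$ be a solvable group and let $P\in\syl{2}{G}$. Suppose that $P'$ is elementary abelian and that its image in $G/\oo{G}$ is central. Then every group with the same character table as $G$ has the same number of Sylow $2$-subgroups as $G$.
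\end{result}

For example, Theorem~\ref{result:solvable} applies to all solvable groups of $2$-length one with extraspecial Sylow $2$-subgroups. We do not know whether the hypothesis on $P$ can be removed from Theorem~\ref{result:coprime}. It is used only in Proposition~\ref{proposition:inequality}.

\section{Character tables and coprime actions}
\label{section:preliminaries}

Two groups $G_1$ and $G_2$ \emph{have the same character table} if there are bijections between their conjugacy classes and between their irreducible characters which preserve all character values. We fix such bijections and use them to identify the class functions of the two groups. We say that an invariant is \emph{preserved} if it is the same for $G_1$ and $G_2$ under this identification.

It is well known that class sizes and class multiplication constants are preserved. So are the normal subgroups, with their orders and inclusions, and the character tables of the quotients. The derived subgroups correspond, and so do the centres. It follows from the multiplication constants that the bijection between the centres is a group isomorphism. In particular, we obtain a group isomorphism between any two corresponding abelian quotients.

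We need two further facts of this kind.

\begin{lemma}
\label{lemma:parts}
Let $\pi$ be a set of primes. The map which sends the class of $g$ to the class of its $\pi$-part $g_\pi$ is preserved.
\end{lemma}

\begin{proof}
The set of prime divisors of the order of an element is preserved \cite[Theorem~8.21]{Isaacs}. Let $p$ be a prime and let $\mathfrak{p}$ be a maximal ideal of the ring of algebraic integers containing $p$. By \cite[Theorem~8.20]{Isaacs}, the class of $g_{p'}$ is the only class of $p$-regular elements $y$ such that $\chi(y)\equiv\chi(g) \pmod{\mathfrak{p}}$ for all irreducible $\chi$. We now remove the primes outside $\pi$ one at a time.
\end{proof}

\begin{lemma}
\label{lemma:square}
Suppose that $G_1$ has an abelian normal Sylow $2$-subgroup. Then so has $G_2$, and the map which sends the class of a $2$-element $x$ to the class of $x^2$ is preserved.
\end{lemma}

\begin{proof}
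A normal Sylow $2$-subgroup is abelian if and only if all the irreducible character degrees of the group are odd, by the theorems of Clifford and It\^o. This proves the first claim.

Let $\mathcal{X}$ and $\mathcal{Y}$ be the classes of $x$ and $x^2$ in either group. The elements of $\mathcal{X}$ commute with each other, so
$$ \Big(\sum_{u\in\mathcal{X}}u\Big)^2\equiv\sum_{u\in\mathcal{X}}u^2=\frac{\abs{\mathcal{X}}}{\abs{\mathcal{Y}}}\sum_{y\in\mathcal{Y}}y \pmod 2. $$
Since $\abs{\mathcal{X}}$ is odd, $\mathcal{Y}$ is the only class which occurs with odd coefficient in the square of the class sum of $\mathcal{X}$.
\end{proof}

Next we recall how Sylow numbers are computed from chief factors. Let $L=\oo{G}$, let $P\in\syl{2}{G}$ and write $\overline{G}=G/L$. We identify $P$ with $PL/L$. The classes of $2$-elements of $G$ then correspond bijectively to those of $\overline{G}$. By coprime action, for $x\in P$ we have
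\begin{equation}
\label{equation:centralizer}
\abs{\ce{L}{x}}=\abs{\ce{G}{x}}/\abs{\ce{\overline{G}}{x}}.
\end{equation}

The group $L$ is solvable by the Feit--Thompson theorem. Hence every chief factor $V=M/N$ of $G$ with $M\leq L$ is a vector space over $\mathbb{F}_q$, for some odd prime $q$. For every $R\leq P$, coprime action gives
\begin{equation}
\label{equation:factor}
\abs{\ce{V}{R}}=\abs{\ce{L/N}{R}}/\abs{\ce{L/M}{R}}.
\end{equation}
If $LP\lhd G$, the Frattini argument shows that
\begin{equation}
\label{equation:sylow}
\abs{G:\no{G}{P}}=\abs{L:\ce{L}{P}}=\prod_V\abs{V:\ce{V}{P}},
\end{equation}
where $V$ runs over the factors inside $L$ of a chief series of $G$ through $L$.

Finally, if $\alpha$ is a class function of the $2$-group $P$ and $x\in P$, we put
$$ d^{\alpha}(x)=[\alpha_{\gen{x}},1_{\gen{x}}]=\frac{1}{\abs{P}}\sum_{n=1}^{\abs{P}}\alpha(x^n). $$
When $\alpha$ is the Brauer character of an $\mathbb{F}_qP$-module $W$, it is an ordinary character of $P$, and $d^\alpha(x)=\dim\ce{W}{x}$.

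For a generalized character $\alpha$ of $P$, let $\widetilde{\alpha}$ be the average of the Galois conjugates of $\alpha$. Then $[\widetilde{\alpha}_R,1_R]=[\alpha_R,1_R]$ for every $R\leq P$, and $\widetilde{\alpha}(x^n)=\widetilde{\alpha}(x)$ for every odd $n$. Separating the odd and the even powers of $x$, we obtain
\begin{equation}
\label{equation:recursion}
\widetilde{\alpha}(x)=2d^{\alpha}(x)-d^{\alpha}(x^2).
\end{equation}
This is an additive form of the identity underlying the formula of \cite{Navarro-Rizo}. Notice that the definition of $d^\alpha$ involves the power maps of $P$. Thus $d^\alpha$ need not be preserved, even when $\alpha$ is.

\section{Isolated involutions}
\label{section:isolated}

In this section we prove Theorem~\ref{result:isolated}. We show that the permutation character is the only solution of a linear system which can be read from the table.

Our first lemma is a known application of Gelfand's trick; see Kawanaka and Matsuyama \cite{Kawanaka-Matsuyama}. We include a proof for completeness.

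\begin{lemma}
\label{lemma:gelfand}
Let $z$ be an automorphism of a group $L$ of odd order, with $z^2=1$, and let $D=\ce{L}{z}$. If $\theta\in\irr(L)$ is $z$-invariant and $[\theta_D,1_D]\neq0$, then $\theta=1_L$.
\end{lemma}

\begin{proof}
Let $x\in L$. The element $u=(x^z)^{-1}x$ is inverted by $z$, and so is its square root $y\in\gen{u}$. Then $c=xy^{-1}$ lies in $D$, because $c^z=xu^{-1}y=c$. Hence $(x^{-1})^z=yc^{-1}\in DxD$.

The function $\omega(x)=\sum_{a\in D}\theta(ax)$ is constant on the double cosets of $D$, and $\omega(1)\neq0$. Since $\theta$ is $z$-invariant, it follows that
$$ \omega(x)=\omega\big((x^{-1})^z\big)=\sum_{a\in D}\theta(ax^{-1})=\sum_{a\in D}\overline{\theta}(ax). $$
So the non-zero function $\omega$ is a linear combination of matrix coefficients of a representation affording $\theta$, and also of one affording $\overline{\theta}$. This forces $\theta=\overline{\theta}$, and hence $\theta=1_L$ because $\abs{L}$ is odd.
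\end{proof}

Until the end of the proof of Theorem~\ref{result:isolated}, we let $z$ be an isolated involution of $G$, and we write
$$ L=\oo{G},\qquad C=\ce{G}{z},\qquad \xi=(1_C)^G. $$
Since $L\gen{z}\lhd G$, we have $G=LC$ and $z^G=z^L$. Let $g\in C$. The conjugates of $z$ which commute with $g$ are the involutions of $\ce{L}{g}\gen{z}$, and these are conjugate under $\ce{L}{g}$. Therefore
\begin{equation}
\label{equation:permutation}
\xi(g)=\abs{\ce{L}{g}:\ce{L}{g}\cap C}\qquad\mbox{for all } g\in C.
\end{equation}

\begin{lemma}
\label{lemma:value}
Let $\chi\in\irr(G)$. Then $\chi(z)\neq0$ if and only if the irreducible constituents of $\chi_L$ are $z$-invariant.
\end{lemma}

\begin{proof}
As $[z,G]\leq L$, either all the irreducible constituents of $\chi_L$ are $z$-invariant or none is. Let $\eta\in\irr(L\gen{z})$ lie under $\chi$. Since $z^G=z^L$, all the $G$-conjugates of $\eta$ take the same value at $z$. Thus $\chi(z)$ is a positive multiple of $\eta(z)$.

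If $\eta_L$ is irreducible, then $\eta(z)\equiv\eta(1)\equiv1\pmod 2$. Otherwise $\eta$ is induced from a character of $L$ which is not $z$-invariant, and $\eta(z)=0$.
\end{proof}

\begin{theorem}
\label{theorem:uniqueness}
The character $\xi$ is the only class function $F$ of $G$ such that
\begin{itemize}
\item[1)] $F$ vanishes on the classes which do not meet $C$;
\item[2)] $[F,1_G]=1$, and $[F,\chi]=0$ whenever $1_G\neq\chi\in\irr(G)$ and $\chi(z)\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly $\xi$ satisfies 1), and $[\xi,1_G]=1$. Suppose that $\chi(z)\neq0$ and $[\xi,\chi]\neq0$. Then some irreducible constituent $\theta$ of $\chi_L$ lies over the principal character of $\ce{L}{z}$. By Lemmas~\ref{lemma:value} and~\ref{lemma:gelfand}, we have $\theta=1_L$. As $G=LC$, it follows that $\chi_C$ is irreducible and then that $\chi=1_G$. This proves 2).

We turn to uniqueness. For an irreducible character $\eta$, let $e_\eta$ be the associated central idempotent. By Lemma~\ref{lemma:value},
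$$ e:=\sum_{\substack{\chi\in\irr(G)\\ \chi(z)\neq0}}e_\chi=\sum_{\substack{\theta\in\irr(L)\\ \theta^z=\theta}}e_\theta. $$
The set of $z$-invariant characters of $L$ is stable under Galois conjugation. So $e$ has rational coefficients, and their denominators are odd.

Suppose that $F$ also satisfies 1) and 2), and let $a=\sum_{g\in G}(F-\xi)(g^{-1})\,g$. Then $a$ is a linear combination of the sums of the classes which meet $C$, and $ea=0$. It is therefore enough to show that multiplication by $e$ is injective on the span of these class sums. This linear map is defined over $\mathbb{Q}$. If it were not injective, we could thus find a combination $b$ of these class sums, with integer coefficients which are not all even, such that $eb=0$.

We now use the Brauer homomorphism
$$ \beta:\ze{\mathbb{Z}_{(2)}G}\to\mathbb{F}_2C, $$
which deletes the terms outside $C$ and reduces the remaining coefficients modulo $2$. It is a ring homomorphism \cite[Theorem~4.9]{Navarro}, and $\beta(b)\neq0$. The element $1-e$ is supported on $L$, and its coefficient at $c\in\ce{L}{z}$ is
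$$ \frac{1}{\abs{L}}\sum_{\theta^z\neq\theta}\theta(1)\theta(c^{-1}). $$
The characters $\theta$ and $\theta^z$ contribute equally to this sum, so the coefficient lies in $2\mathbb{Z}_{(2)}$. Hence $\beta(e)=1$, and $0=\beta(eb)=\beta(b)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:isolated}]
The classes of isolated involutions are preserved, since they are the classes of $2$-elements which map to involutions in $\ze{G/L}$. By Theorem~\ref{theorem:uniqueness}, it remains to show that the set of classes which meet $C$ is preserved.

Let $g\in G$ and let $y=g_{2'}$. If $g$ commutes with a conjugate of $z$, then so does $y$. Conversely, suppose that $y$ commutes with a conjugate of $z$. The number of such conjugates is odd, by \eqref{equation:permutation}. They are permuted by $g_2$, so one of them commutes with $g_2$ and hence with $g$.

Thus the class of $g$ meets $C$ if and only if there exists $h\in G$ such that $h_2$ is conjugate to $z$ and $h_{2'}$ is conjugate to $g_{2'}$. This condition is preserved, by Lemma~\ref{lemma:parts}.
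\end{proof}

We conclude the section with the consequence that we will use later.

\begin{proposition}
\label{proposition:fixed}
Let $L=\oo{G}$, let $P\in\syl{2}{G}$ and let $Z=\Omega(\ze{G/L})$, regarded as a subgroup of $P$. Let $V=M/N$ be a chief factor of $G$ with $M\leq L$, and let $W=\ce{V}{Z}$. Then the function $x\mapsto\dim\ce{W}{x}$, for $x\in P$, depends only on the $G$-class of $x$, and it is preserved.
\end{proposition}

\begin{proof}
Let $x\in P$ and $z\in Z$, and notice that $[x,z]\in L\cap P=1$. By \eqref{equation:centralizer}, the number $\abs{\ce{L}{x}}$ depends only on the class of $x$ and is preserved. The same holds for $\abs{\ce{L}{\gen{x,z}}}$, by \eqref{equation:permutation} and Theorem~\ref{result:isolated}.

Applying this to $G/N$ and to $G/M$, we see from \eqref{equation:factor} that it also holds for $\dim\ce{V}{x}$ and for $\dim\ce{V}{\gen{x,z}}$. Finally, we average over $Z$ the Brauer character of the $Z$-module $\ce{V}{x}$, and we get
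$$ \dim\ce{W}{x}=\frac{1}{\abs{Z}}\sum_{z\in Z}\Big(2\dim\ce{V}{\gen{x,z}}-\dim\ce{V}{x}\Big). \qedhere $$
\end{proof}

\section{Stabilizers of vectors}
\label{section:stabilizers}

In this section $G=K\rtimes P$, where $K$ has odd order and $P$ is a $2$-group, and $V\leq K$ is a minimal normal subgroup of $G$. We regard $V$ as an $\mathbb{F}_qP$-module. For $v\in V$, we put
$$ P(v)=\{x\in P\mid v^x \mbox{ is $K$-conjugate to } v\}. $$
This is the image of $\ce{G}{v}$ in $G/K\cong P$. It contains $\ce{P}{v}$, and in general it is larger. We will see that the table gives information on $P(v)$, and that $P(v)=\ce{P}{v}$ for enough vectors $v$.

\begin{lemma}
\label{lemma:stabilizer}
The map which sends the class of $v\in V$ to the character $(1_{P(v)})^P$ of $G/K$ is preserved.
\end{lemma}

\begin{proof}
Let $T=\ce{G}{v}$ and $Q=P(v)$. Then $T\cap K$ is a normal $2$-complement of $T$, with quotient $Q$. The classes of $G$ whose elements have $2'$-part conjugate to $v$ correspond to the classes of $2$-elements of $T$, and hence to the classes of $Q$.

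Let $y\in T$ be a $2$-element with image $\overline{y}\in Q$, and let $h=yv$. Then $h$ has image $\overline{y}$ in $G/K$, and $\abs{\ce{G}{h}}_2=\abs{\ce{T}{y}}_2=\abs{\ce{Q}{\overline{y}}}$. Therefore
$$ (1_Q)^P(x)=\abs{\ce{P}{x}}\sum_h\frac{1}{\abs{\ce{G}{h}}_2}, $$
where $h$ runs over representatives of the classes of $G$ such that $h_{2'}$ is conjugate to $v$ and $hK$ is conjugate to $xK$. The right-hand side is preserved, by Lemma~\ref{lemma:parts}.
\end{proof}

The choice of a maximal vector stabilizer in the next proof is familiar from the theory of rational representations of $p$-groups.

\begin{lemma}
\label{lemma:exact}
Let $U$ be a $P$-submodule of $V$ and let $x\in P$ be such that $\ce{U}{x}\neq0$. Then there exists a non-zero $v\in U$ such that $x\in P(v)=\ce{P}{v}$.
\end{lemma}

\begin{proof}
Among the subgroups $Q\leq P$ with $x\in Q$ and $\ce{U}{Q}\neq0$, choose a maximal one. Let $v$ be a non-zero element of $\ce{U}{Q}$, so that $Q\leq\ce{P}{v}\leq P(v)$.

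Suppose that $Q<P(v)$. Since $P(v)$ is a $2$-group, there exists $t\in P(v)\setminus Q$ which normalizes $Q$ and satisfies $t^2\in Q$. Then $t$ acts on $\ce{U}{Q}$, its square acts trivially, and it has no non-zero fixed vector, by the maximality of $Q$. Thus $t$ inverts $v$. As $t\in P(v)$, we conclude that $v$ is a non-trivial real element of $K$. This is impossible, since $\abs{K}$ is odd.
\end{proof}

Now let $G_1=K_1\rtimes P_1$ and $G_2=K_2\rtimes P_2$ be two groups as above with the same character table, and let $V_1$ and $V_2$ be corresponding minimal normal subgroups. The groups $P_1$ and $P_2$ have the same table, so we may identify their class functions. For such a function $\alpha$, we write $d_i^\alpha$ for the function $d^\alpha$ computed in $P_i$.

\begin{proposition}
\label{proposition:inequality}
Let $\psi\in\irr(P_1)$ be such that $P_1/\ker(\psi)$ has cyclic derived subgroup, and let $\{i,j\}=\{1,2\}$. If $\psi$ is a constituent of the Brauer character of $V_i$, then $d_j^\psi\geq d_i^\psi$ on every class.
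\end{proposition}

\begin{proof}
Fix a class $\mathcal{X}$. Since $d_j^\psi\geq0$, we may assume that $d_i^\psi$ is positive on $\mathcal{X}$. We will prove that $d_1^\psi$ and $d_2^\psi$ agree on $\mathcal{X}$.

There is an irreducible $P_i$-submodule $U$ of $V_i$ whose Brauer character is a sum of Galois conjugates of $\psi$. Hence, for $R\leq P_i$, we have $\ce{U}{R}\neq0$ if and only if $[\psi_R,1_R]\neq0$. By Lemma~\ref{lemma:exact}, there exists $v_i\in U$ such that $Q_i=P_i(v_i)$ meets $\mathcal{X}$ and $[\psi_{Q_i},1_{Q_i}]\neq0$.

Take $v_j\in V_j$ in the class corresponding to that of $v_i$, and let $Q_j=P_j(v_j)$. By Lemma~\ref{lemma:stabilizer},
$$ (1_{Q_1})^{P_1}=(1_{Q_2})^{P_2}. $$
It follows that $Q_1$ and $Q_2$ meet the same classes. By Frobenius reciprocity, it also follows that $[\psi_{Q_k},1_{Q_k}]\neq0$ for both $k=1$ and $k=2$.

Let $N_k$ be the kernel of $\psi$ in $P_k$, and let $D_k=P_k'N_k$. We claim that
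$$ Q_k\cap D_k\leq N_k\qquad\mbox{for } k=1,2. $$
The group $D_1/N_1$ is cyclic. If it is non-trivial, its involution is central in $P_1/N_1$, and so it acts as $-1$ in a representation affording $\psi$. Every element of $D_1\setminus N_1$ has a power which maps to this involution, and therefore it fixes no non-zero vector. As $Q_1$ does fix one, the claim holds for $k=1$. It holds for $k=2$ because $D_1\setminus N_1$ and $D_2\setminus N_2$ are corresponding unions of classes.

Now choose $x_k\in Q_k$ in the class $\mathcal{X}$, for $k=1,2$, and let $n$ be an integer. The groups $P_k/D_k$ are abelian, so the bijection of classes induces a group isomorphism $P_1/D_1\to P_2/D_2$. It sends $x_1^nD_1$ to $x_2^nD_2$.

Since $x_1^n\in Q_1$, the class of $P_2$ which corresponds to that of $x_1^n$ contains some $y\in Q_2$. Then $yD_2=x_2^nD_2$, and so $y^{-1}x_2^n\in Q_2\cap D_2\leq N_2$. Consequently
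$$ \psi(x_2^n)=\psi(y)=\psi(x_1^n). $$
Averaging over $n$, we obtain $d_1^\psi(x_1)=d_2^\psi(x_2)$.
\end{proof}

\section{Proof of the main theorems}
\label{section:main}

Proposition~\ref{proposition:inequality} only gives inequalities. The next lemma turns two opposite inequalities into an equality.

\begin{lemma}
\label{lemma:comparison}
Let $P_1$ and $P_2$ be $2$-groups with the same character table, and let $\delta$ be a generalized character of both. If $d_1^\delta\leq0\leq d_2^\delta$ on every class, then $\widetilde{\delta}=0$. In particular, $[\delta,1]=0$.
\end{lemma}

\begin{proof}
First, $\widetilde{\delta}(1)=d_1^\delta(1)=d_2^\delta(1)$, and so $\widetilde{\delta}(1)=0$. Suppose that $\widetilde{\delta}\neq0$. Among the classes on which $\widetilde{\delta}$ does not vanish, choose one which generates a normal subgroup of least order; this order is the same in $P_1$ and in $P_2$.

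For $k=1,2$, let $x_k\in P_k$ lie in this class and let $M_k>1$ be its normal closure. The Frattini subgroup $\Phi(M_k)$ is normal in $P_k$ and is smaller than $M_k$, so $\widetilde{\delta}$ vanishes on it. Since $x_k^2\in\Phi(M_k)$, we have $d_k^\delta(x_k^2)=0$. By \eqref{equation:recursion},
$$ 0\geq 2d_1^\delta(x_1)=\widetilde{\delta}(x_1)=\widetilde{\delta}(x_2)=2d_2^\delta(x_2)\geq0. $$
This contradicts the choice of the class.
\end{proof}

We can now prove the remaining results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{result:coprime}]
Write $G_1=G$, $K_1=K$ and $P_1=P$, and let $G_2$ have the same character table as $G_1$. The normal subgroup $K_2$ corresponding to $K_1$ is a normal $2$-complement, so $G_2=K_2\rtimes P_2$ with $P_2\in\syl{2}{G_2}$.

By \eqref{equation:sylow}, it is enough to show that $\dim\ce{V_1}{P_1}=\dim\ce{V_2}{P_2}$ whenever $V_1$ and $V_2$ are corresponding chief factors inside $K_1$ and $K_2$. Factoring out corresponding normal subgroups of odd order does not change $P_1$ and $P_2$. Hence we may assume that $V_i$ is a minimal normal subgroup of $G_i$.

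Let $Z_i=\Omega(\ze{P_i})$, let $W_i=\ce{V_i}{Z_i}$ and let $\phi_i$ be the Brauer character of the $P_i$-module $W_i$. By Proposition~\ref{proposition:fixed},
$$ d_1^{\phi_1}=d_2^{\phi_2}. $$
The subgroups $Z_1$ and $Z_2$ correspond. So every irreducible constituent $\psi$ of $\phi_1$ or of $\phi_2$ lies in $\irr(P_1/Z_1)$, and $P_1/\ker(\psi)$ has cyclic derived subgroup. Applying Proposition~\ref{proposition:inequality} to each constituent, we obtain
$$ d_2^{\phi_1}\geq d_1^{\phi_1}\qquad\mbox{and}\qquad d_1^{\phi_2}\geq d_2^{\phi_2}. $$

Let $\delta=\phi_1-\phi_2$. Then
$$ d_2^\delta=d_2^{\phi_1}-d_1^{\phi_1}\geq0\qquad\mbox{and}\qquad d_1^\delta=d_2^{\phi_2}-d_1^{\phi_2}\leq0. $$
By Lemma~\ref{lemma:comparison}, we have $[\phi_1,1]=[\phi_2,1]$. Since $\ce{V_i}{P_i}=\ce{W_i}{P_i}$ has dimension $[\phi_i,1]$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{result:families}]
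The number of Sylow $2$-subgroups of $K\rtimes P$ is $\abs{K:\ce{K}{P}}$, so we only need to check the hypothesis of Theorem~\ref{result:coprime}. Let $Z=\Omega(\ze{P})$, let $\psi\in\irr(P/Z)$ and let $R=P/\ker(\psi)$.

In case a) we have $\gamma_3(P)\leq Z$. Hence $R'$ is contained in $\ze{R}$, which is cyclic.

In case b) there is nothing to prove if $P'$ is cyclic. If $\abs{P'}=4$, then $P'\cap Z>1$ and so $\abs{R'}\leq2$.

In case c), either $R$ is abelian or it is a group of monomial matrices of degree $2$. In the latter case $R'$ consists of diagonal matrices of determinant $1$, and thus it is cyclic.

In case d), either $\abs{P'}\leq4$ or $\abs{P:P'}=4$. If $\abs{P'}>4$, then $P$ is dihedral, semidihedral or generalized quaternion, by Taussky's theorem \cite[III.11.9]{Huppert}, and $P'$ is cyclic. So we are in case b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:solvable}]
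Let $L=\oo{G}$, let $\overline{G}=G/L$ and let $Z=\Omega(\ze{\overline{G}})\leq P$. By hypothesis, $P/Z$ is abelian.

We first show that $LP\lhd G$. The preimage in $\overline{G}$ of $\oo{\overline{G}/Z}$ is the direct product of $Z$ and a group of odd order, which is normal in $\overline{G}$ and hence trivial. Thus $\oo{\overline{G}/Z}=1$. By Lemma~1.2.3 of Hall and Higman \cite[Theorem~3.21]{Isaacs:FGT}, the subgroup $\op{O}_2(\overline{G}/Z)$ contains its centralizer. It is therefore equal to the abelian group $P/Z$, as required.

Any group with the same table as $G$ also has a normal Sylow $2$-subgroup modulo its largest normal subgroup of odd order. By \eqref{equation:sylow}, it is then enough to show that $\dim\ce{V}{P}$ is preserved for every chief factor $V$ of $G$ inside $L$.

Let $W=\ce{V}{Z}$ and write $d(x)=\dim\ce{W}{x}$ for $x\in P$. By Proposition~\ref{proposition:fixed}, the function $d$ is constant on the classes of $\overline{G}$ in $P$, and it is preserved. It is also constant on the cosets of $Z$. Hence Lemma~\ref{lemma:square}, applied to $\overline{G}/Z$, shows that the function $x\mapsto d(x^2)$ is preserved too. Finally, \eqref{equation:recursion} gives
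$$ \dim\ce{V}{P}=\dim\ce{W}{P}=\frac{1}{\abs{P}}\sum_{x\in P}\big(2d(x)-d(x^2)\big). $$
As $P$ is a union of classes of $\overline{G}$, whose sizes are preserved, the proof is complete.
\end{proof}

\end{document}
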